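\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\bm{\mathbf{m}}
\newcommand\K{\mathcal{K}}
\newcommand\D{\mathcal{D}}
\newcommand\LL{\mathcal{L}}
\renewcommand\div{\operatorname{div}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\begin{document}

\title[Weighted gradient inequalities of Carleman type]{Weighted gradient inequalities of Carleman type: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Carleman-type inequality
$$
\|e^{-\tau\ell}u^{\frac1q}f\|_q\le c_\tau\|e^{-\tau\ell}v^{\frac1p}\nabla f\|_p,\quad f\in C_0^\infty(\R^n),
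$$
with $\ell$ linear. For all $1<p,q<\infty$ and $\tau\ge0$ we find the optimal condition on the rearrangements of $u$ and $1/v$, together with the order of the constant. When $u=v$ and $p=q$, we show that the inequality holds with $c_\tau\le C/\tau$ if and only if $v$ is doubling and supports a Poincar\'e inequality. We deduce criteria for individual pairs of weights.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives necessary and sufficient conditions for the weighted gradient inequality
\begin{equation}\label{main}
\|e^{-\tau\ell}u^{\frac1q}f\|_q\le c_\tau\|e^{-\tau\ell}v^{\frac1p}\nabla f\|_p,\quad f\in C_0^\infty(\R^n),
\end{equation}
where $1<p,q<\infty$, $\tau\ge0$ and $\ell(x)=\la\ba,x\ra$ with $|\ba|=1$. Functions are real-valued, weights take values in $[0,\infty]$, and $0\cdot\infty=0$. We let $c_\tau(u,v)\in[0,\infty]$ be the least constant that works for all $f$ and all $\ba$. If we write $\|f\|_{p,v}=\|v^{1/p}f\|_p$ and $g=e^{-\tau\ell}f$, then \eqref{main} becomes
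\begin{equation}\label{main2}
\|g\|_{q,u}\le c_\tau\|\nabla g+\tau\ba g\|_{p,v},\quad g\in C_0^\infty(\R^n).
\end{equation}

For $\tau=0$ this is the two-weight Sobolev inequality. Maz'ya \cite{Maz} characterized it by means of capacities. His criteria can also be applied to the weights $e^{-q\tau\ell}u$ and $e^{-p\tau\ell}v$, but they involve the capacities of arbitrary sets. More explicit conditions, in general only sufficient, follow from the bound $|f|\le CI_1(|\nabla f|)$ and weighted estimates for the Riesz potential $I_1$; see \cite{Saw} and the recent paper \cite{BMOPR}. Heinig \cite{Hei} obtained sufficient conditions on the rearrangements of the weights from Pitt inequalities for the Fourier transform.

The case $\tau>0$ was studied by De Carli, Gorbachev and Tikhonov \cite{DGT}, who applied it to unique continuation. Their Theorem~1.1 is proved by two applications of Pitt's inequality. It imposes separate conditions on the non-increasing rearrangements $u^*$ and $(1/v)^*$, linked by an auxiliary exponent $\gamma$. For $p\le q$ it requires $\max(p,p')\le\gamma\le q$ and $(1/v)^*(s)\le Cs^{1-p/\gamma'}$, where $p'=\frac p{p-1}$. Thus it gives nothing when $p\le q<p'$, and it allows $v\equiv1$ only when $p\le2$ and $q\ge p'$. For $q<p$ it excludes $v\equiv1$. Gorbachev \cite{Gor} extended the case of power weights to the fractional gradient. Pitt inequalities with monotone weights have since been completely characterized \cite{ST}, but this route cannot give the sharp condition for \eqref{main}; see Remark~\ref{rem-Riesz}.

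\subsection{Main results}

We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. We let $v(E)=\int_Ev$, and $\rho_Q$ is the side length of a cube $Q$. Put $\frac1r=\frac1q-\frac1p$ if $q<p$, and $r=\infty$ if $p\le q$. With $\sigma=v^{1-p'}$ and
\[
J(t)=t^{1-\frac1n}+\tau t,
\]
we define
\[
U(t)=\int_0^tu^*,\qquad V(t)=\int_0^t\sigma^*,\qquad R(t)=\int_t^\infty\frac{\sigma^*(s)}{J(s)^{p'}}\,ds.
\]
When $p\le q$ we let
\[
A_1=\sup_{t>0}U(t)^{\frac1q}R(t)^{\frac1{p'}},\qquad
A_2=\sup_{t>0}\frac{U(t)^{\frac1q}V(t)^{\frac1{p'}}}{J(t)},
\]
and when $q<p$ we let
\[
A_1^r=\int_0^\infty U^{\frac rp}R^{\frac r{p'}}u^*\,dt,\qquad
A_2^r=\int_0^\infty\Bigl(\sup_{s\ge t}\frac{U(s)^{\frac1q}}{J(s)}\Bigr)^rV(t)^{\frac r{q'}}\sigma^*(t)\,dt.
\]

\begin{Thm}\label{T1}
Let $n\ge1$, $1<p,q<\infty$, $\tau\ge0$, $u\not\equiv0$ and $v\not\equiv\infty$. Then \eqref{main} holds with $c_\tau\lesssim A_1+A_2$. More precisely,
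\begin{equation}\label{sharp}
\sup\bigl\{c_\tau(\tilde u,\tilde v)\colon\tilde u^*=u^*,\ (1/\tilde v)^*=(1/v)^*\bigr\}\asymp A_1+A_2,
\end{equation}
with constants that depend only on $n,p,q$. If $A_1+A_2=\infty$, then \eqref{main} fails for one of the pairs $(\tilde u,\tilde v)$.
\end{Thm}

\begin{Rem}
Every sufficient condition expressed through $u^*$ and $(1/v)^*$, in particular that of \cite[Theorem~1.1]{DGT}, therefore implies $A_1+A_2<\infty$. Both $A_1$ and $A_2$ are non-increasing in $\tau$, which gives the uniformity for large $\tau$ that Carleman's method needs.
\end{Rem}

\begin{Rem}\label{rem-Riesz}
Let $n\ge2$, $\tau=0$, $q<p$, $q\le\frac n{n-1}$, $u=|x|^{q(n-1)-n}$ and $v=(1+|x|)^\beta$ with $\beta>n(p-1)$. Then $U^{1/q}\asymp J$ and $\sigma\in L^1$, and $A_1+A_2<\infty$. But $I_1$ does not map $L^p(v)$ into $L^q(u)$, because $|x|^{1-n}\notin L^q(u)$ near infinity. So Theorem~\ref{T1} cannot be obtained by any argument that bounds $I_1$ between these spaces, as the double use of Pitt's inequality does.
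\end{Rem}

Rearrangements do not see the position of the weights, so we turn to individual weights. The basic case is $u=v$, $p=q$. Fixing $g$ in \eqref{main2} shows that $c_\tau$ cannot decay faster than $1/\tau$ as $\tau\to\infty$. We determine all the weights for which $\tau c_\tau$ is bounded.

A locally integrable weight $v\not\equiv0$ is \textit{$p$-admissible} if there are $C,\lambda\ge1$ such that, for all cubes $Q$ and all $f\in C^\infty(\R^n)$,
\begin{equation}\label{adm}
v(2Q)\le Cv(Q),\qquad\inf_{c\in\R}\int_Q|f-c|^pv\le C\rho_Q^p\int_{\lambda Q}|\nabla f|^pv.
\end{equation}
These are the weights of nonlinear potential theory, and they include the Muckenhoupt weights of exponent $p$; see \cite[Chapters 15 and 20]{HKM}.

\begin{Thm}\label{T2}
Let $n\ge1$ and $1<p=q<\infty$, and let $v\not\equiv0$ be locally integrable. The following are equivalent, with constants that depend only on each other and on $n,p$.

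\textup{(i)} $\sup_{\tau>0}\tau\,c_\tau(v,v)<\infty$.

\textup{(ii)} There is $K$ such that, for all $\xi\in\R^n$ and $g\in C_0^1(\R^n)$,
\begin{equation}\label{K}
\|\nabla g\|_{p,v}+|\xi|\,\|g\|_{p,v}\le K\|\nabla g+\xi g\|_{p,v}.
\end{equation}

\textup{(iii)} $v$ is $p$-admissible.
\end{Thm}

The main point is that (i), which concerns only compactly supported functions and assumes no regularity of $v$, forces the Poincar\'e inequality. Other characterizations of admissibility are known: by the Muckenhoupt condition when $n=1$ \cite{BBK}, by Sobolev--Poincar\'e inequalities \cite{AH}, and by parabolic Harnack inequalities (see \cite{EK} and its references). We know of no earlier one by Carleman estimates.

Theorem~\ref{T2} leads to two-weight criteria. For $\tau>0$ let $\D_\tau$ be the family of cubes $\tau^{-1}2^{-j}(k+[0,1)^n)$, $j\ge0$, $k\in\Z^n$, and let $\lambda_Q=\bigl(\rho_Q^p\,u(Q)/v(Q)\bigr)^{p'-1}$.

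\begin{Thm}\label{T3}
Let $1<p,q<\infty$, $u\not\equiv0$ and $v\not\equiv\infty$.

\textup{(a)} If $v$ is $p$-admissible, $u$ is locally integrable and $\tau>0$, then
\[
c_\tau(u,v)\asymp
\begin{cases}
\displaystyle\sup_{P\in\D_\tau,\ u(P)>0}u(P)^{-\frac1{q'}}\Bigl(\sum_{Q\in\D_\tau,\ Q\subset P}\lambda_Qu(Q)\Bigr)^{\frac1{p'}},&p\le q,\\[3ex]
\displaystyle\Bigl\|\Bigl(\sum_{Q\in\D_\tau}\lambda_Q1_Q\Bigr)^{\frac1{p'}}\Bigr\|_{r,u},&q<p.
\end{cases}
\]
The constants depend only on $n,p,q$ and those in \eqref{adm}.

\textup{(b)} Let $n\ge2$ and $\tau\ge0$, and let $u$ and $1/v$ be radial and non-increasing. If $\frac1p-\frac1q\le\frac1n$, then $c_\tau(u,v)\asymp A_1$, with constants that depend only on $n,p,q$. Otherwise $c_\tau(u,v)=\infty$.
\end{Thm}

For a pair outside the classes of Theorems~\ref{T2} and \ref{T3} we obtain only the sufficient condition of Theorem~\ref{T1}.

As in \cite{DGT}, let $t^{(a_1,a_2)}$ equal $t^{a_1}$ for $t\le1$ and $t^{a_2}$ for $t\ge1$.

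\begin{Cor}\label{C1}
Let $n\ge2$, $\tau>0$, $u=|x|^{(-\alpha_1,-\alpha_2)}$ and $v=|x|^{(\beta_1,\beta_2)}$ with $\alpha_j,\beta_j\ge0$. Put $\kappa_j=\frac{\alpha_j}q+\frac{\beta_j}p$ and $\delta=1+\frac nq-\frac np$. Then \eqref{main} holds if and only if $\alpha_1<n$ and
\[
\kappa_1\le\delta\quad\text{when }p\le q,\qquad
\kappa_1<\delta<\kappa_2+1\quad\text{when }q<p.
\]
For pure powers, $c_\tau(u,v)=\tau^{\kappa_1-\delta}c_1(u,v)$.
\end{Cor}

In particular, the necessary condition for power weights and $\tau>0$ found in \cite[Corollary~1.2]{DGT} is sufficient as soon as $u$ is locally integrable.

\section{Proof of Theorem \ref{T1}}\label{S2}

We reduce \eqref{sharp} to a Sobolev inequality between weighted Lorentz functionals. For rearrangement-invariant norms such inequalities are known to be equivalent to one-dimensional ones \cite{EKP,ACPS}. Here the functional applied to the gradient has an increasing weight and is in general not a norm, so we argue directly. Lemma~\ref{L-iso} adapts the symmetrization by truncation of \cite{MMP}, and our discretization is of the kind used in \cite{GOP}.

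\subsection{Preliminary results}

Let $w=v^{-1/p}$, so that $(w^*)^{p'}=\sigma^*$. Let $\nu(x)$ be the volume of the ball of radius $|x|$, and set
\[
G=|\nabla g+\tau\ba g|,\qquad T\phi(t)=\int_t^\infty\frac{\phi(s)}{J(s)}\,ds.
\]
We need the weighted Hardy inequality; see \cite[Section~1.3]{Maz} and, for the form used when $q<p$, \cite{SS}.

\begin{Thm}\label{Hardy}
The least constant $C$ such that $\|T(hw^*)\|_{q,u^*}\le C\|h\|_p$ for all $h\ge0$ on $(0,\infty)$ is equivalent to $A_1$, with constants that depend only on $p,q$.
\end{Thm}

For $F\ge0$ with bounded support, the Hardy--Littlewood inequalities give
\begin{equation}\label{HL}
\|F\|_{q,u}\le\|F^*\|_{q,u^*},\qquad\|F^*/w^*\|_p\le\|F/w\|_p.
\end{equation}
If the support of $F$ lies in a set $\Omega$ of infinite measure, then $F=F^*\circ\theta$ a.e.\ on $\Omega$ for some measure preserving map $\theta\colon\Omega\to(0,\infty)$, by Ryff's theorem \cite[Chapter~2, Section~7]{BS}. The weights $u^*\circ\theta$ and $w^*\circ\theta$ give equality in \eqref{HL}. Applying this separately to $|g|$ and to $G$, we see that the supremum in \eqref{sharp} is the least constant $C^*$ in
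\begin{equation}\label{Lor}
\|g^*\|_{q,u^*}\le C^*\|G^*/w^*\|_p,\quad g\in C_0^\infty(\R^n).
\end{equation}
By rotation, $C^*$ does not depend on $\ba$.

\begin{Lemma}\label{L-iso}
Let $g\in C_0^\infty(\R^n)$ and $m(\lambda)=|\{|g|>\lambda\}|$. For every non-increasing $\Theta\ge0$ on $(0,\infty)$,
\[
\int_0^{\max|g|}J(m(\lambda))\,\Theta(m(\lambda))\,d\lambda\le C_n\int_0^\infty G^*\Theta.
\]
\end{Lemma}

\begin{proof}
It suffices to take $\Theta=1_{(0,t]}$. The integral on the left is then over $\lambda\ge g^*(t)$. Let $E=\{|g|>g^*(t)\}$, so that $|E|\le t$. By the isoperimetric inequality and the coarea formula, the left side is at most $C_n\int_E|\nabla g|+\tau\int_E|g|$. Integrating the derivative of $s\mapsto e^{-\tau s}g(x-s\ba)$ gives
\[
|g(x)|\le\int_0^\infty e^{-\tau s}G(x-s\ba)\,ds.
\]
Hence $\tau\int_E|g|\le\int_0^tG^*$, and then $\int_E|\nabla g|\le2\int_0^tG^*$.
\end{proof}

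Suppose that $U$ and $V$ are finite. For the integers $i$ with $2^i<V(\infty)$ define $s_i$ by $V(s_i)=2^i$, and put $s_i=\infty$ for the others. The intervals $\Delta_i=[s_i,s_{i+1})$, with $s_i<\infty$, partition $(0,\infty)$, and we use only these indices. We have $\int_{\Delta_{i-1}}\sigma^*=2^{i-1}$ and $\int_{\Delta_i}\sigma^*\le2^i$. We claim that
\begin{equation}\label{disc}
A_2\asymp\|(b_i)\|_{\ell^r},\qquad\text{where }\ b_i=2^{\frac i{p'}}\sup_{\Delta_i}\frac{U^{1/q}}J.
\end{equation}
This is clear if $p\le q$. If $q<p$, then $V^{r/q'}\sigma^*$ is a multiple of $(V^{r/p'})'$. Its integral is thus $\asymp2^{ir/p'}$ over $\Delta_{i-1}$ and $\lesssim2^{ir/p'}$ over $\Delta_i$. The other factor in the integral defining $A_2^r$ is at least $2^{-ir/p'}b_i^r$ on $\Delta_{i-1}$, and at most $\sum_{j\ge i}2^{-jr/p'}b_j^r$ on $\Delta_i$. Summation gives \eqref{disc}.

\subsection{Proof of Theorem \ref{T1}}\

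\underline{Step 1.} We prove the upper bound. Assume $A_1+A_2<\infty$, so that $U$ and $V$ are finite, and assume $h=G/w\in L^p$. Take $\psi\ge0$ with $\|\psi\|_{q',u^*}=1$ and let
\[
\Theta(s)=\frac1{J(s)}\int_0^s\psi u^*,\qquad\bar\Theta(t)=\sup_{s\ge t}\Theta(s).
\]
Since $\int_0^tG^*\le\int_0^th^*w^*$ for all $t$, Lemma~\ref{L-iso} applied to $\bar\Theta$ gives
\[
\int_0^\infty g^*\psi u^*=\int_0^{\max|g|}J(m)\Theta(m)\,d\lambda
\lesssim\int_0^\infty h^*w^*\bar\Theta\le\|G\|_{p,v}\|\bar\Theta\|_{p',\sigma^*}.
\]
Let $\psi_j=\|\psi1_{\Delta_{j-1}\cup\Delta_j}\|_{q',u^*}$. For $t\in\Delta_{j-1}$ and $s\in\Delta_j$, H\"older's inequality gives $\Theta(s)\le\Theta(t)+2^{-j/p'}b_j\psi_j$. We raise this to the power $p'$ and integrate in $t$ against $\sigma^*$, obtaining
\[
\int_0^\infty\bar\Theta^{p'}\sigma^*\le\sum_i2^i\sum_{j\ge i}\sup_{\Delta_j}\Theta^{p'}
\lesssim\sum_j2^j\sup_{\Delta_j}\Theta^{p'}
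\lesssim\int_0^\infty\Theta^{p'}\sigma^*+\sum_j(b_j\psi_j)^{p'}.
\]
The first term on the right is $\lesssim A_1^{p'}$ by the dual form of Theorem~\ref{Hardy}. The second is at most $(\|b\|_{\ell^r}\|(\psi_j)\|_{\ell^{q'}})^{p'}\lesssim A_2^{p'}$. Taking the supremum over $\psi$ gives $c_\tau(u,v)\lesssim A_1+A_2$, and hence $C^*\lesssim A_1+A_2$.

\smallskip
For the lower bounds we may assume that $u^*$ and $w^*$ are bounded. Indeed, truncation does not increase the best constants, and $A_1$, $A_2$ are continuous under increasing limits.

\smallskip
\underline{Step 2.} We show that
\begin{equation}\label{radlow}
c_\tau(u,v)\gtrsim A_1\quad\text{if }u=u^*\circ\nu\text{ and }w=w^*\circ\nu.
\end{equation}
In particular $C^*\gtrsim A_1$. Let $h\ge0$ be lower semicontinuous, let $\phi\in C_0^\infty(0,\infty)$ satisfy $0\le\phi\le hw^*$, and put $g=(T\phi)\circ\nu$. With $t=\nu(x)$,
\[
|\nabla g(x)|\lesssim h(t)w^*(t),\qquad\tau g(x)\le w^*(t)\int_t^\infty h(s)\frac{ds}s.
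\]
By the classical Hardy inequality $\|G\|_{p,v}\lesssim\|h\|_p$, so $\|T\phi\|_{q,u^*}\lesssim c_\tau(u,v)\|h\|_p$. As $hw^*$ is lower semicontinuous, we can let $\phi$ increase to it. Every nonnegative function in $L^p$ has a lower semicontinuous majorant of almost the same norm, so Theorem~\ref{Hardy} gives \eqref{radlow}.

\smallskip
\underline{Step 3.} We show that $C^*\gtrsim A_2$, by placing the large values of $w$ on thin spherical shells. Choose $t_i\in\Delta_i$ and a finitely supported sequence $x_i\ge0$. Choose $\phi_i\in C_0^\infty(s_{i-1},s_i)$ with
\[
0\le\phi_i\le x_i2^{-\frac ip}\sigma^*,\qquad\int\phi_i\ge\tfrac14x_i2^{\frac i{p'}}.
\]
Put $\phi=\sum\phi_i$ and $y_i=J(t_i)^{-1}\int\phi_i$. Then $\|\phi/w^*\|_p\le\|(x_i)\|_{\ell^p}$.

For each $i$ with $x_i>0$ take $N_i=\lfloor\tau^nt_i\rfloor+1$ balls of volume $2t_i/N_i$, all the balls being pairwise disjoint. Their radii $\rho_i$ satisfy $\tau\rho_i\lesssim1$ and $N_i\rho_i^{n-1}\lesssim J(t_i)$. On such a ball, with center $z$, let
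\[
f(x)=\frac{e^{\tau\ell(z)}}{J(t_i)}\int_{N_i\nu(x-z)-t_i}^\infty\phi_i(s)\,ds,
\]
and let $f=0$ outside the balls. Then $g=e^{-\tau\ell}f\in C_0^\infty(\R^n)$. On each ball $G(x)\lesssim\phi_i(N_i\nu(x-z)-t_i)$, and so $G^*\lesssim\phi^*$. Also $g\gtrsim y_i$ on a part of each ball of volume $t_i/N_i$, and so $g^*\gtrsim y_i$ on $(0,t_i)$.

We have $T\phi\ge\sum y_i1_{(0,s_{i-1})}$, and no point lies in more than two of the intervals $(s_{i-1},t_i)$. Using Theorem~\ref{Hardy}, Step~2, \eqref{Lor}, and \eqref{HL} on $(0,\infty)$, we get
\begin{align*}
\sum_iy_i^qU(t_i)&=\sum_iy_i^qU(s_{i-1})+\sum_iy_i^q\int_{s_{i-1}}^{t_i}u^*\\
&\lesssim\|T\phi\|_{q,u^*}^q+\|g^*\|_{q,u^*}^q\lesssim\bigl(C^*\|(x_i)\|_{\ell^p}\bigr)^q.
\end{align*}
Optimizing over the $t_i$ gives $\|(x_ib_i)\|_{\ell^q}\lesssim C^*\|(x_i)\|_{\ell^p}$. Thus $\|b\|_{\ell^r}\lesssim C^*$, and \eqref{sharp} follows from \eqref{disc}.

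\smallskip
\underline{Step 4.} We return to the original weights and suppose that $A_1+A_2=\infty$. The same is then true for the functions $u^*(2^jt)$, $w^*(2^jt)$, $j\ge1$, because $J(2t)\asymp J(t)$. So some $g_j$ violates \eqref{Lor} for these functions with the constant $j$. After translating the $g_j$, we can partition $\R^n$ into sets $\Omega_j\supset\operatorname{supp}g_j$ of infinite measure. On $\Omega_j$ put $\tilde u=u^*(2^j\theta_j)$ and $\tilde v^{-1/p}=w^*(2^j\theta_j')$, where $\theta_j$ and $\theta_j'$ are given by Ryff's theorem for $|g_j|$ and $G_j$. Since $\sum2^{-j}=1$, these weights have the required rearrangements, and $c_\tau(\tilde u,\tilde v)\ge j$ for every $j$. \qed

\section{Proof of Theorem \ref{T2}}

Let $\K(K)$ be the class of locally integrable weights $v\not\equiv0$ that satisfy \eqref{K} for all $|\xi|\ge1$. It is invariant under $v\mapsto cv(x_0+\rho\,\cdot)$ for $c>0$ and $0<\rho\le1$. Let $Q_0$ be the unit cube centered at the origin. In the four lemmas below, constants depend only on $n,p,K$ unless otherwise stated.

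The plan is as follows. We first show that any two weights in $\K(K)$ have the same large subsets of $Q_0$. If the Poincar\'e inequality failed for $v$, we could multiply $v$ by a factor that is tiny on a large set without leaving $\K(2K)$, which is a contradiction.

\subsection{Preliminary results}

\begin{Lemma}\label{L-doub}
If $v\in\K(K)$, then $v(B(x,2\rho))\le Cv(B(x,\rho))$ for all $x$ and all $0<\rho\le1$.
\end{Lemma}

\begin{proof}
We may assume $x=0$ and $\rho=1$. On $\Omega=\{0<|x|<4\}$ put
\[
\omega(x)=\frac4{|x|}-1,\qquad d(x)=\frac{|x|(4-|x|)}4,\qquad\Xi=-\nabla\log\omega=\frac x{|x|\,d(x)}.
\]
The function $d$ is $1$-Lipschitz and $d\le\min(1,\operatorname{dist}(\cdot,\partial\Omega))$. Let $N\ge16$ and $\epsilon=N^{-1/2}$. By Vitali's lemma there are balls $B_j=B(y_j,\epsilon d(y_j))$, with overlap at most $C_n$, such that the balls $\frac12B_j$ cover $\Omega$. On $B_j$ we have $d\asymp d(y_j)$ and $|\Xi-\Xi(y_j)|\lesssim\epsilon/d$. Take smooth $\chi_j$ with $1_{\frac12B_j}\le\chi_j\le1_{B_j}$ and $|\nabla\chi_j|\lesssim1/(\epsilon d)$.

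For $g\in C_0^1(\Omega)$, apply \eqref{K} to $\chi_jg$ with $\xi=N\Xi(y_j)$ and sum the $p$-th powers. This gives
\[
N\|g/d\|_{p,v}\le C\|\nabla g+N\Xi g\|_{p,v}+C(N\epsilon+\epsilon^{-1})\|g/d\|_{p,v},
\]
with $C$ independent of $N$. Fix $N$ so large that the last term can be absorbed. With $g=\omega^Nf$ we obtain $\|\omega^Nf\|_{p,v}\lesssim\|\omega^N\nabla f\|_{p,v}$. Let $f$ be a cutoff that equals $1$ for $1\le|x|\le4-2\eta$ and vanishes for $|x|\le\frac12$ and $|x|\ge4-\eta$. Then
\[
v(\{1\le|x|<2\})\lesssim v(B(0,1))+\eta^{(N-1)p}v(B(0,4)),
\]
and we let $\eta\to0$.
\end{proof}

By chaining balls, every $v\in\K(K)$ satisfies
\begin{equation}\label{growth}
0<v(B(y,\rho))\le Ce^{C|x-y|/\rho}\,v(B(x,\rho)),\quad0<\rho\le1.
\end{equation}
Let $P_t=e^{t\Delta}$. For $0<t\le1$ and $F\in L^1(v)+L^\infty$ define
\[
H(x,t)=P_tv(x),\qquad\gamma=\frac{\nabla H}H,\qquad E[F](x,t)=\frac{P_t(Fv)(x)}{H(x,t)}.
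\]
By \eqref{growth} these functions are smooth, and
\begin{equation}\label{heat}
H(x,t)\asymp t^{-\frac n2}v(B(x,\sqrt t)),\qquad|\gamma(x,t)|\lesssim t^{-\frac12}.
\end{equation}

\begin{Lemma}\label{L-field}
Let $v\in\K(K)$, $|\ba|=1$, $x_0\in\R^n$ and $0<t_0\le1$. There are a vector field $\bb$ and a function $k$ in $L^{p'}(v)$ such that $\div(\bb v)=t_0^{-1/2}kv$ in the sense of distributions and
\[
E[\la\ba,\bb\ra](x_0,t_0)\ge3,\qquad E\bigl[|\bb|^{p'}+|k|^{p'}\bigr](x_0,t_0)\le L,
\]
where $L=L(n,p,K)$.
\end{Lemma}

\begin{proof}
We may assume $x_0=0$, $t_0=1$ and $v(B)=1$, where $B=B(0,1)$. Let $\tau\ge1$. By \eqref{K} and the Hahn--Banach theorem there is $\bb$ with $\|\bb\|_{p',v}\le K$ and
\[
\tau\int_Bgv=\int\la\nabla g+\tau\ba g,\bb\ra\,v,\quad g\in C_0^1(\R^n).
\]
Thus $\div(\bb v)=kv$ with $k=\tau(\la\ba,\bb\ra-1_B)$. By \eqref{growth} we may take for $g$ the kernel $\Gamma$ of $P_1$, and $\|\nabla\Gamma\|_{p,v}\lesssim1$. Hence $\int\la\ba,\bb\ra\Gamma v\ge\min_B\Gamma-C/\tau$. Fix $\tau$ so that the right side is at least $\frac12\min_B\Gamma$. Since $H(0,1)\asymp1$, it remains to multiply $\bb$ and $k$ by a constant.
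\end{proof}

The next proof draws on three known ideas. Fefferman, Kenig and Pipher \cite{FKP} related quantitative absolute continuity to Carleson estimates for $|\gamma|^2$. The use of one test field for each narrow cone of directions comes from the solution of the Kato problem \cite{AHLMT}. The entropy along the heat flow is used for measures with a divergence constraint in \cite{DGPR}; see also \cite{DR}.

\begin{Lemma}\label{L-comp}
For every $\kappa>0$ there is $\kappa'=\kappa'(n,p,K,\kappa)>0$ such that, for all $v_1,v_2\in\K(K)$ and all measurable $F\subset Q_0$,
\[
v_1(F)\ge\kappa v_1(Q_0)\quad\Longrightarrow\quad v_2(F)\ge\kappa'v_2(Q_0).
\]
\end{Lemma}

\begin{proof}
Let $v\in\K(K)$ and $\LL=\partial_t-\Delta-2\la\gamma,\nabla\ra$. We have $\LL(\varphi/H)=H^{-1}(\partial_t-\Delta)\varphi$, so $\LL$ annihilates every function of the form $E[\,\cdot\,]$.

\smallskip
\underline{Step 1.} With $\bb$ and $k$ as in Lemma~\ref{L-field}, put
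\[
\bm=E[\bb],\qquad\Psi=E\bigl[\la\ba,\bb\ra-1-L^{-1}(|\bb|^{p'}+|k|^{p'})\bigr].
\]
Then $\Psi(x_0,t_0)\ge1$. By Jensen's inequality,
\[
\Psi\le\la\ba,\bm\ra-1-L^{-1}\bigl(|\bm|^{p'}+|E[k]|^{p'}\bigr).
\]
As $p'>1$, there is $\Lambda=\Lambda(p,L)\ge1$ such that $\Psi\le\Lambda$ everywhere and
\[
\la\ba,\bm\ra\ge1,\quad|\bm|\le\Lambda,\quad|E[k]|\le\Lambda\qquad\text{on }\{\Psi\ge0\}.
\]
Applying $P_t$ to the equation for $\bb v$, we find
\[
\div\bm+\la\gamma,\bm\ra=t_0^{-\frac12}E[k].
\]
Define the $C^1$ function
\[
\zeta_\ba(y)=\Bigl(\la\ba,y\ra-\bigl(1-\tfrac1{8\Lambda^2}\bigr)|y|\Bigr)_+^2\le|y|^2.
\]
If $\zeta_\ba(\gamma)\ne0$, then $\bigl|\gamma/|\gamma|-\ba\bigr|\le\frac1{2\Lambda}$. If also $\Psi\ge0$, it follows that $\la\gamma,\bm\ra\ge|\gamma|/2$. Therefore
\begin{equation}\label{sector}
\zeta_\ba(\gamma)\le C_1\bigl(2|\nabla\bm|^2+t_0^{-1}\bigr)=C_1\LL\bigl(t/t_0-|\bm|^2\bigr)\qquad\text{on }\{\Psi\ge0\}.
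\end{equation}

\smallskip
\underline{Step 2.} Fix $0<\epsilon<1$. On $\R^n\times[\epsilon,1]$ let
\[
S(x,t)=\frac1{H(x,t)}\int_\epsilon^tP_{t-s}\bigl(H(\cdot,s)\,\zeta_\ba(\gamma(\cdot,s))\bigr)(x)\,ds.
\]
The function $H\zeta_\ba(\gamma)$ is $C^1$ and grows at most exponentially, so $\LL S=\zeta_\ba(\gamma)$ in the classical sense. By \eqref{heat}, $M:=\sup S\lesssim\log(1/\epsilon)$ is finite. We claim that $M\le C$ independently of $\epsilon$ and $\ba$.

Fix $(x_0,t_0)$ with $\epsilon<t_0\le1$, take $\bm$ and $\Psi$ from Step~1, and consider
\[
Z=S-M(1-\Psi/\Lambda)-C_1\bigl(\Lambda^2-|\bm|^2+t/t_0\bigr)
\]
on the closed set $D=\{\Psi\ge0,\ \epsilon\le t\le t_0\}$. On $D$ we have $Z\le M$, and $\LL Z\le0$ by \eqref{sector}. Moreover $Z\le0$ at the points of $D$ where $\Psi=0$ or $t=\epsilon$. Since $\gamma$ is bounded on $D$, the function $\varphi=\sqrt{1+|x|^2}+C_\epsilon t$ satisfies $\LL\varphi>0$ for large $C_\epsilon$. Hence, for $\eta>0$, the function $Z-\eta\varphi$ has no positive maximum on $D$, and it tends to $-\infty$ at infinity. So $Z\le0$ on $D$. At $(x_0,t_0)$ this gives
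\[
S(x_0,t_0)\le M(1-1/\Lambda)+C_1(\Lambda^2+1).
\]
Taking the supremum, we get $M\le C_1\Lambda(\Lambda^2+1)$, as claimed.

\smallskip
\underline{Step 3.} Normalize $v$ so that $H(0,1)=1$; then $v(Q_0)\asymp1$. The mean of $\zeta_\ba(y)$ over all unit vectors $\ba$ is $c|y|^2$ with $c>0$. Also $(\partial_t-\Delta)(H\log H)=-H|\gamma|^2$. Duhamel's formula and Step~2 give
\[
P_{1-\epsilon}\bigl(H\log H(\cdot,\epsilon)\bigr)(0)=\int_\epsilon^1P_{1-s}\bigl(H|\gamma|^2(\cdot,s)\bigr)(0)\,ds\le C.
\]
Since $s\log s\ge-1$ and $H(\cdot,\epsilon)\to v$ a.e., Fatou's lemma yields $\int_{Q_0}v\log^+v\le C$. We split at the level $v=\lambda$ and rescale. For every cube $Q$ with $\rho_Q\le1$, every $F\subset Q$ and every $\lambda>1$, we obtain
\begin{equation}\label{small}
\frac{v(F)}{v(Q)}\le C\Bigl(\lambda\frac{|F|}{|Q|}+\frac1{\log\lambda}\Bigr).
\end{equation}

\smallskip
\underline{Step 4.} Let $v_1(F)\ge\kappa v_1(Q_0)$. By \eqref{small} for $v_1$ we have $|F|\ge c(\kappa)>0$. By \eqref{small} for $v_2$ there is $\alpha\in(0,1)$ such that any subset of a cube $Q\subset Q_0$ with Lebesgue measure greater than $\alpha|Q|$ carries at least half of $v_2(Q)$.

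If $|F|>\alpha$ we are done. Otherwise, let $F_1$ be the union of the maximal dyadic subcubes $P$ of $Q_0$ that have a child $P'$ with $|F\cap P'|>\alpha|P'|$. These cubes cover almost all of $F$, and $|F\cap P|\le\alpha|P|$ by maximality. Also $v_2(P)\lesssim v_2(P')\le2v_2(F\cap P)$ by \eqref{growth}. Thus $|F_1|\ge|F|/\alpha$ and $v_2(F_1)\lesssim v_2(F)$. After a number of repetitions bounded in terms of $\alpha$ and $c(\kappa)$, we reach a set of measure greater than $\alpha$. The lemma follows.
\end{proof}

The last lemma uses Moser's logarithmic estimate for supersolutions; compare \cite[Chapter~3]{HKM}.

\begin{Lemma}\label{L-sep}
Let $v$ satisfy \textup{(ii)} of Theorem~\textup{\ref{T2}}, and let $\kappa>0$. There are $\lambda\ge1$ and $c>0$, depending only on $n,p,K,\kappa$, with the following property. If $f$ is smooth, $0\le f\le1$, and both $Q\cap\{f=0\}$ and $Q\cap\{f=1\}$ have $v$-measure at least $\kappa v(Q)$, then
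\[
\rho_Q^p\int_{\lambda Q}|\nabla f|^pv\ge c\,v(Q).
\]
\end{Lemma}

\begin{proof}
Condition (ii) is invariant under translations and all dilations. So $v$ is doubling at all scales by Lemma~\ref{L-doub}, and we may assume $Q=Q_0$ and $v(Q_0)=1$. Let $\vartheta(x)=\exp(-\sqrt{1+|x|^2})$ and $d\mu=\vartheta^pv\,dx$. Let $\mathcal H$ be the closure of $\{(\varphi,\nabla\varphi)\colon\varphi\in C_0^1\}$ in $L^p(\mu;\R^{1+n})$. We work with pairs because the second component is not known to be determined by the first. By reflexivity, some $(g,X)\in\mathcal H$ minimizes
\[
\int\bigl(|g-f|^p+|X|^p\bigr)\,d\mu.
\]
Let $\mathcal E$ be the minimum. Using a cutoff of $f$ as a competitor, we get
\[
\mathcal E\lesssim\int_{\lambda Q_0}|\nabla f|^pv+\mu\bigl(\R^n\setminus\tfrac\lambda2Q_0\bigr).
\]
By doubling, the last term tends to $0$ as $\lambda\to\infty$, at a rate that depends only on $n,p,K$. So it suffices to bound $\mathcal E$ from below.

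Let $\Phi\in C^1(\R)$ have bounded derivative. By approximation, $(\Phi(g),\Phi'(g)X)\in\mathcal H$ if $\Phi(0)=0$. Likewise, for $h\in C_0^1$ and any value of $\Phi(0)$, the pair
\begin{equation}\label{chain}
\bigl(h\Phi(g),\ \Phi(g)\nabla h+h\Phi'(g)X\bigr)
\end{equation}
is a limit of pairs $(\varphi,\nabla\varphi)$ supported in $\operatorname{supp}h$. Thus it belongs to $\mathcal H$ and may be inserted in \eqref{K}. Taking $\Phi(s)=s$ on $[0,1]$ and $0<\Phi'<1$ elsewhere, we see from minimality that $0\le g\le1$ $\mu$-a.e.

Let $0<\eta<1$ and $0<\delta\le\frac1{2p'}$, and put
\[
g_\eta=g+\eta,\qquad\tilde v=g_\eta^{\delta p}v.
\]
We claim that $\tilde v\in\K(2K)$ for some $\delta=\delta(p,K)$ and every $\eta$. Since $f\ge0$, the Euler--Lagrange equation gives
\[
\int|X|^{p-2}\la X,Y\ra\,d\mu=\int|f-g|^{p-2}(f-g)\varphi\,d\mu\ge-\int g_\eta^{p-1}\varphi\,d\mu
\]
for $(\varphi,Y)\in\mathcal H$ with $\varphi\ge0$. Given $h\in C_0^1$, take $\varphi=|h/\vartheta|^pg_\eta^{1-p+\delta p}$, with $Y$ as in \eqref{chain}. Put $I=\|hX/g_\eta\|_{p,\tilde v}<\infty$. From $|\nabla\vartheta|\le\vartheta$ and H\"older's inequality we get
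\[
(p-1-\delta p)I^p\le pI^{p-1}\bigl(\|\nabla h\|_{p,\tilde v}+\|h\|_{p,\tilde v}\bigr)+\|h\|_{p,\tilde v}^p.
\]
As $\delta p\le\frac{p-1}2$, this gives $I\le C_p(\|\nabla h\|_{p,\tilde v}+\|h\|_{p,\tilde v})$. Now \eqref{K}, applied to the pair \eqref{chain} with $\Phi(g)=g_\eta^\delta$, yields
\[
\|\nabla h\|_{p,\tilde v}+|\xi|\,\|h\|_{p,\tilde v}\le K\|\nabla h+\xi h\|_{p,\tilde v}+(K+1)\delta I.
\]
If $(K+1)C_p\delta\le\frac12$ and $|\xi|\ge1$, the last term can be absorbed. This proves the claim, and we fix such a $\delta$.

Suppose that $\mathcal E\le\frac\kappa2\eta^p\inf_{Q_0}\vartheta^p$. Then $v(Q_0\cap\{|g-f|>\eta\})\le\frac\kappa2$. So $g_\eta\ge1$ on a subset of $Q_0$ of $v$-measure at least $\frac\kappa2$, and $\tilde v(Q_0)\ge\frac\kappa2$. Similarly $g_\eta\le2\eta$ on a set $F\subset Q_0$ with $v(F)\ge\frac\kappa2$. Lemma~\ref{L-comp} for $v,\tilde v\in\K(2K)$ gives
\[
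(2\eta)^{\delta p}\ge\tilde v(F)\ge\kappa'\tilde v(Q_0)\ge\kappa'\kappa/2,
\]
with $\kappa'$ independent of $\eta$. This is false for a small $\eta=\eta(n,p,K,\kappa)$, which gives the required lower bound for $\mathcal E$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Conditions (i) and (ii) are equivalent by \eqref{main2}, the triangle inequality and mollification.

\smallskip
(ii)$\Rightarrow$(iii). Doubling follows from Lemma~\ref{L-doub} and dilation. Let $f$ be smooth, and let $m_P$ be a median of $f$ on the cube $P$ with respect to $v\,dx$. Fix a smooth $\Phi\colon\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $P'$ be a dyadic child of $P$ with $m_{P'}\ne m_P$. By doubling, Lemma~\ref{L-sep} applies on $P$ to $\Phi\bigl((f-m_{P'})/(m_P-m_{P'})\bigr)$ with a fixed $\kappa$. It gives
\[
|m_P-m_{P'}|^p\,v(P)\lesssim\rho_P^p\int_{\lambda P}|\nabla f|^pv.
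\]
Given $Q$, let $f_j=\sum m_P1_P$, summed over the dyadic subcubes of $Q$ of generation $j$. The cubes $\lambda P$ lie in $\lambda Q$ and have bounded overlap, so
\[
\|(f_{j+1}-f_j)1_Q\|_{p,v}\lesssim2^{-j}\rho_Q\|1_{\lambda Q}\nabla f\|_{p,v}.
\]
Since $f_0=m_Q$ and $f_j\to f$ uniformly on $Q$, summation gives \eqref{adm}.

\smallskip
(iii)$\Rightarrow$(i). By dilation we may assume $\tau=1$. Let $f\in C_0^\infty(\R^n)$ and $Q_x=x+Q_0$. Let $f_x$ be the $v$-mean of $f$ on $Q_x$, and put $D(x)=\|1_{3\lambda Q_x}\nabla f\|_{p,v}$. As $Q_{x-\ba}\subset3Q_x$, \eqref{adm} gives
\[
\|(f-f_x)1_{Q_x}\|_{p,v}+v(Q_x)^{\frac1p}|f_x-f_{x-\ba}|\lesssim D(x).
\]
We have $f_{x-j\ba}=0$ for large $j$. By doubling, $v(Q_x)\lesssim(1+j)^Nv(Q_{x-j\ba})$ for some $N$. Hence
\[
e^{-\ell(x)}\|f1_{Q_x}\|_{p,v}\lesssim\sum_{j\ge0}(1+j)^Ne^{-j}\,e^{-\ell(x-j\ba)}D(x-j\ba).
\]
We take the norm in $L^p(dx)$ and use Fubini's theorem to get $\|e^{-\ell}f\|_{p,v}\lesssim\|e^{-\ell}\nabla f\|_{p,v}$. \qed

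\section{Individual pairs of weights}

\subsection{Proof of Theorem \ref{T3}\,(a)}

By Theorem~\ref{T2}, $c_\tau(u,v)$ is equivalent to the least constant in the trace inequality
\[
\|g\|_{q,u}\le C\,N(g),\qquad N(g)=\|\nabla g\|_{p,v}+\tau\|g\|_{p,v}.
\]
From here we follow the standard approach to trace inequalities; see \cite{KS,COV}. All cubes below belong to $\D_\tau$, and $M_v$ is the uncentered maximal operator of the doubling measure $v\,dx$.

We use two known results. First, by \cite{KZ}, there are $s\in(1,p)$ and $\lambda\ge1$ such that the $v$-mean oscillation of $g$ on $Q$ is at most $C\rho_Q\bigl(v(Q)^{-1}\int_{\lambda Q}|\nabla g|^sv\bigr)^{1/s}$, with all constants controlled by \eqref{adm}. Second, let $a_Q\ge0$ and $\bar a_Q=v(Q)^{-1}\sum_{P\subset Q}a_Pv(P)$. By \cite[Proposition~2.2]{COV}, applied in each cube of side $1/\tau$,
\begin{equation}\label{COV}
\Bigl\|\sum_Qa_Q1_Q\Bigr\|_{p',v}^{p'}\asymp\sum_Qa_Q\bar a_Q^{\,p'-1}v(Q)\asymp\Bigl\|\sup_Q\bar a_Q1_Q\Bigr\|_{p',v}^{p'}.
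\end{equation}

Let $0\le\psi\in L^{q'}(u)$, and let $\psi_Q$ be its $u$-mean on $Q$ (zero if $u(Q)=0$). We claim that
\begin{equation}\label{Wolff}
\sup_{N(g)\le1}\int|g|\psi u\asymp\Bigl(\sum_Q\lambda_Qu(Q)\psi_Q^{p'}\Bigr)^{\frac1{p'}}=:W(\psi).
\end{equation}
Take $a_Q=\rho_Q\psi_Qu(Q)/v(Q)$. Then $\bar a_Q=2a_Q$, so the three terms in \eqref{COV} are equivalent to $W(\psi)^{p'}$.

Telescoping the $v$-means of $g$ gives
\[
|g|\lesssim\sum_Q\rho_Q1_Q\inf_Qh,\qquad h=\bigl(M_v(|\nabla g|^s+|\tau g|^s)\bigr)^{\frac1s}.
\]
Hence $\int|g|\psi u\lesssim\int h\sum a_Q1_Q\,v\lesssim N(g)W(\psi)$.

Conversely, take finitely many disjoint sets $E_Q\subset Q$, and $h\ge0$ with $\|h\|_{p,v}=1$. Take smooth $\chi_Q$ with $1_Q\le\chi_Q\le1_{2Q}$ and $|\nabla\chi_Q|\lesssim1/\rho_Q$, and let
\[
g=\sum_Q\frac{\rho_Q\,\chi_Q}{v(Q)}\int_{E_Q}hv.
\]
For $\varphi\ge0$ we have $\int(|\nabla g|+\tau g)\varphi v\lesssim\int hM_v\varphi\,v$, so $N(g)\lesssim1$. Also $\int g\psi u\ge\int h\sum a_Q1_{E_Q}v$. The supremum of the last integral over $h$ and the $E_Q$ is $\|\sup a_Q1_Q\|_{p',v}$. This proves \eqref{Wolff}.

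Thus $c_\tau(u,v)\asymp\sup\{W(\psi)\colon\|\psi\|_{q',u}=1\}$. Let $B$ be the right side of the equivalence in part (a), and let $M$ be the maximal operator of $u\,dx$ over $\D_\tau$.

If $p\le q$, the choice $\psi=1_P$ gives $c_\tau\gtrsim B$. In the other direction, we group the cubes with $\psi_Q>t$ under the maximal ones. Since $p'\ge q'$,
\[
W(\psi)^{p'}\le B^{p'}\int_0^\infty p't^{p'-1}u(\{M\psi>t\})^{\frac{p'}{q'}}dt\lesssim B^{p'}\|M\psi\|_{q',u}^{p'}\lesssim B^{p'}\|\psi\|_{q',u}^{p'}.
\]
If $q<p$, we use
\[
W(\psi)^{p'}\le\int\psi^{p'}\sum_Q\lambda_Q1_Q\,u\le W\bigl(M(\psi^{p'})^{\frac1{p'}}\bigr)^{p'}.
\]
The operator $M$ is bounded on $L^{q'/p'}(u)$, and $(q'/p')'=r/p'$. So $c_\tau\asymp B$ by duality. \qed

\subsection{Proof of Theorem \ref{T3}\,(b)}

We use the notation of Section~\ref{S2}. Near the origin $u$ is bounded below and $v$ is bounded above, so concentrating $g$ there shows that $\frac1p-\frac1q\le\frac1n$ is necessary. Assume this condition. The lower bound is \eqref{radlow}. For the upper bound, let $A_1<\infty$.

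\smallskip
\underline{Step 1.} We reduce to an admissible weight. Since $u^*$ and $1/J$ are non-increasing, a change of variables shows that replacing $w^*(t)$ by $w^*(2^{-j}t)$, $j\ge0$, multiplies the constant in Theorem~\ref{Hardy} by at most $2^{j(1/q+1/p')}$. So replacing $w^*$ by the larger function $\sum_{j\ge0}4^{-j}w^*(2^{-j}t)$ changes $A_1$ by a bounded factor. In particular this sum is finite. We may therefore assume $0<w^*(t)\le4w^*(2t)<\infty$.

Let $t_k=2^k$ and $\Omega_k=\{t_k\le\nu<t_{k+1}\}$, and let $f_k$ be the Lebesgue mean of $f$ on $\Omega_k$. The annulus $\Omega_k'=\Omega_k\cup\Omega_{k+1}$ is connected, $v$ is comparable to a constant on it, and $v(\Omega_{k+1})\ge2v(\Omega_k)$. The unweighted Poincar\'e inequality on these annuli gives, for $k\le N$,
\[
\|(f-f_N)1_{\Omega_k}\|_{p,v}\lesssim t_N^{\frac1n}\sum_{j=k}^N2^{\frac{k-j}p}\|1_{\Omega_j'}\nabla f\|_{p,v}.
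\]
Taking the $\ell^p$ norm in $k$ gives the Poincar\'e inequality on balls centered at the origin. On a cube whose distance from the origin exceeds its diameter, $v$ is comparable to a constant. Any other cube lies in a centered ball of comparable size and $v$-measure. Hence $v$ is $p$-admissible, with constants that depend only on $n,p$.

\smallskip
\underline{Step 2.} Let $e_k=\|1_{\Omega_k'}\nabla g\|_p+\tau\|1_{\Omega_k'}g\|_p$, and let $\phi=t_k^{-1/p}e_k$ on $[t_k,t_{k+1})$. By Theorem~\ref{T2}, $\|\phi/w^*\|_p\lesssim\|G\|_{p,v}$. Since $\min(t^{1/n},1/\tau)\asymp t/J(t)$, the means $g_k$ satisfy
\[
|g_k-g_{k+1}|\lesssim\min(t_k^{\frac1n},\tau^{-1})\,t_k^{-\frac1p}e_k\asymp\int_{t_k}^{t_{k+1}}\frac\phi J.
\]
Suppose that $q\le p$ or $\tau^nt_k\le1$. By the H\"older and Sobolev--Poincar\'e inequalities, the same bound holds for $t_k^{-1/q}\|(g-g_k)1_{\Omega_k}\|_q$. Therefore $\|g1_{\Omega_k}\|_q\lesssim t_k^{1/q}T\phi(t_k)$, and
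\[
\int_{\Omega_k}|g|^qu\lesssim\int_{t_{k-1}}^{t_k}(T\phi)^qu^*.
\]
By Theorem~\ref{Hardy}, the sum over these $k$ is $\lesssim(A_1\|G\|_{p,v})^q$.

When $p<q$ and $\tau>0$, there remains the set $\Omega=\{\nu\ge t\}$, where $t$ is the first $t_k$ greater than $\tau^{-n}$. It is the exterior of a ball of radius $\asymp1/\tau$. The Sobolev embedding on $\Omega$ and the monotonicity of the weights give
\[
\|g1_\Omega\|_{q,u}\lesssim u^*(t)^{\frac1q}w^*(t)\,t^{\frac1q-\frac1p+\frac1n}\bigl(\|\nabla g\|_{p,v}+\tau\|g\|_{p,v}\bigr)\lesssim U(t)^{\frac1q}R(t)^{\frac1{p'}}\|G\|_{p,v}.
\]
The right side is at most $A_1\|G\|_{p,v}$. \qed

\subsection{Proof of Corollary \ref{C1}}

We apply Theorem~\ref{T3}\,(b). If $\delta<0$ or $\alpha_1\ge n$, both \eqref{main} and the stated conditions fail. Otherwise we must decide when $A_1<\infty$.

As $t\to0$ we have $U(t)\asymp tu^*(t)\asymp t^{1-\alpha_1/n}$. If $\beta_1>p-n$, then $U^{1/q}R^{1/p'}\asymp t^{(\delta-\kappa_1)/n}$. This gives the condition $\kappa_1\le\delta$ for $p\le q$, and $\kappa_1<\delta$ for $q<p$. If $\beta_1\le p-n$, then $R$ grows at most logarithmically, so no condition arises, and $\kappa_1<\delta$ holds automatically.

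As $t\to\infty$ we have $R(t)^{1/p'}\asymp t^{-(1+\beta_2/n)/p}$. If $\alpha_2<n$, then $U^{1/q}R^{1/p'}\asymp t^{(\delta-1-\kappa_2)/n}$. This gives no condition for $p\le q$, and the condition $\delta<\kappa_2+1$ for $q<p$. If $\alpha_2\ge n$, then $U$ grows at most logarithmically, so no condition arises, and $\delta<\kappa_2+1$ holds automatically.

The formula for pure powers follows by dilation. \qed

\begin{thebibliography}{99}

\bibitem{ACPS} A.~Alberico, A.~Cianchi, L.~Pick and L.~Slav\'ikov\'a, \textit{Sharp Sobolev type embeddings on the entire Euclidean space}, arXiv:1711.11549.

\bibitem{AH} R.~Alvarado and P.~Haj\l asz, \textit{A note on metric-measure spaces supporting Poincar\'e inequalities}, arXiv:1902.10876.

\bibitem{AHLMT} P.~Auscher, S.~Hofmann, M.~Lacey, A.~McIntosh and Ph.~Tchamitchian, \textit{The solution of the Kato square root problem for second order elliptic operators on $\R^n$}, Ann. of Math. \textbf{156} (2002), 633--654.

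\bibitem{BS} C.~Bennett and R.~Sharpley, \textit{Interpolation of Operators}, Academic Press, 1988.

\bibitem{BBK} J.~Bj\"orn, S.~Buckley and S.~Keith, \textit{Admissible measures in one dimension}, Proc. Amer. Math. Soc. \textbf{134} (2006), 703--705.

\bibitem{BMOPR} S.~Bortz, K.~Moen, A.~Olivo, C.~P\'erez and E.~Rela, \textit{Weighted Sobolev inequalities via the Meyers--Ziemer framework: measures, isoperimetric inequalities, and endpoint estimates}, arXiv:2603.05382.

\bibitem{COV} C.~Cascante, J.~M.~Ortega and I.~E.~Verbitsky, \textit{Nonlinear potentials and two weight trace inequalities for general dyadic and radial kernels}, Indiana Univ. Math. J. \textbf{53} (2004), 845--882.

\bibitem{DGT} L.~De Carli, D.~Gorbachev and S.~Tikhonov, \textit{Weighted gradient inequalities and unique continuation problems}, Calc. Var. Partial Differential Equations \textbf{59} (2020). Statements are numbered as in the arXiv version of April 2018.

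\bibitem{DGPR} G.~De Philippis, L.~Gennaioli, A.~Pigati and F.~Rindler, \textit{Scale-invariant bounds on thin sets for measures satisfying a first-order PDE and the anisotropic Michael--Simon inequality}, arXiv:2609.34573.

\bibitem{DR} G.~De Philippis and F.~Rindler, \textit{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. \textbf{184} (2016), 1017--1039.

\bibitem{EKP} D.~E.~Edmunds, R.~Kerman and L.~Pick, \textit{Optimal Sobolev imbeddings involving rearrangement-invariant quasinorms}, J. Funct. Anal. \textbf{170} (2000), 307--355.

\bibitem{EK} T.~Elenius and J.~Kinnunen, \textit{Doubling measures, Poincar\'e inequalities and parabolic Harnack inequalities for a doubly nonlinear equation}, arXiv:2605.27665.

\bibitem{FKP} R.~Fefferman, C.~Kenig and J.~Pipher, \textit{The theory of weights and the Dirichlet problem for elliptic equations}, Ann. of Math. \textbf{134} (1991), 65--124.

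\bibitem{GOP} A.~Gogatishvili, B.~Opic and L.~Pick, \textit{Weighted inequalities for Hardy-type operators involving suprema}, Collect. Math. \textbf{57} (2006), 227--255.

\bibitem{Gor} D.~V.~Gorbachev, \textit{Weighted Carleman inequality for fractional gradient}, Chebyshevskii Sb. \textbf{23} (2022), no.~4, 152--156.

\bibitem{Hei} H.~P.~Heinig, \textit{Weighted Sobolev inequalities for gradients}, in: Harmonic Analysis and Applications, Birkh\"auser, 2006, 17--23.

\bibitem{HKM} J.~Heinonen, T.~Kilpel\"ainen and O.~Martio, \textit{Nonlinear Potential Theory of Degenerate Elliptic Equations}, 2nd ed., Dover, 2006.

\bibitem{KZ} S.~Keith and X.~Zhong, \textit{The Poincar\'e inequality is an open ended condition}, Ann. of Math. \textbf{167} (2008), 575--599.

\bibitem{KS} R.~Kerman and E.~Sawyer, \textit{The trace inequality and eigenvalue estimates for Schr\"odinger operators}, Ann. Inst. Fourier \textbf{36} (1986), no.~4, 207--228.

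\bibitem{MMP} J.~Mart\'in, M.~Milman and E.~Pustylnik, \textit{Sobolev inequalities: symmetrization and self-improvement via truncation}, J. Funct. Anal. \textbf{252} (2007), 677--695.

\bibitem{Maz} V.~Maz'ya, \textit{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.

\bibitem{ST} M.~Saucedo and S.~Tikhonov, \textit{The Fourier transform is an extremizer of a class of bounded operators}, arXiv:2501.17505.

\bibitem{Saw} E.~Sawyer, \textit{A characterization of two weight norm inequalities for fractional and Poisson integrals}, Trans. Amer. Math. Soc. \textbf{308} (1988), 533--545.

\bibitem{SS} G.~Sinnamon and V.~D.~Stepanov, \textit{The weighted Hardy inequality: new proofs and the case $p=1$}, J. London Math. Soc. (2) \textbf{54} (1996), 89--101.

\end{thebibliography}

\end{document}
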